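# Conformal welding at an arbitrary boundary insertion: SLE bubbles with an interior force point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu showed that welding a two-pointed quantum disk around a Liouville disk, at a quantum typical boundary point, produces Zhan's SLE$_\kappa(\rho)$ bubble. He asked for the law of the interface when the root carries a general insertion. We answer this for all $\kappa\in(0,4)$ and every insertion for which the boundary length is finite. The interface is an SLE bubble with an interior force point. We characterize it by a Markov property, describe its Loewner evolution, and compute the law of its conformal radius. We also identify the laws of nested bubbles, and show that the version of Wu's conjecture without a bulk point is false as stated.

## 1. Introduction

Throughout, $\gamma\in(0,2)$, $\kappa=\gamma^2$, $b=\gamma/2$, $Q=b+1/b$ and $\Delta_\alpha=\frac\alpha2(Q-\frac\alpha2)$. The letter $C$ denotes positive finite constants.

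Let $\mathrm{LF}^{\alpha,\beta}$ be the Liouville field on $\mathbb H$ with bulk insertion $(\alpha,i)$ and boundary insertion $(\beta,\infty)$. Its boundary length is finite exactly when $\beta<Q$, and $\mathrm{LF}^{\alpha,\beta}(\ell)$ denotes its disintegration over that length. Let $\mathcal M(W)$ be the two-pointed quantum disk of weight $W>0$, with right and left boundary lengths $L$ and $L'$. For $s\ge0$ put
$$\mathbb W_s(d\mathcal D,dY)=\mathcal M(W)(d\mathcal D)\,\mathrm{LF}^{\alpha,\beta}(L+s)(dY).$$
Under $\mathbb W_0$, weld the right side of $\mathcal D$ to the whole boundary of $Y$, with both marked points of $\mathcal D$ placed at $\infty$. Embedding the result in $(\mathbb H,i,\infty)$ gives a field $\phi$ and a loop $\eta$.

### Previous results

Ang, Remy and Sun [ARS] found the law of $\phi$ for $\beta=\gamma$ and $W=\kappa/2$. Wu [Wu, Theorems 1.1 and 1.5] treated $\beta=\gamma$ and all $W>0$. He identified $\eta$ as Zhan's SLE$_\kappa(W-2)$ bubble [Zh], conditioned to surround $i$ and weighted by a power of its conformal radius.

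Wu also computed the moments of this radius for $W=2$, and expressed them as integrals for $W<\kappa/2$. The latter range is used in the proof of Hosomichi's formula in [ARSZ].

For $\beta<\gamma$, Wu stated the law of the field [Wu, Proposition 4.13], formulated Conjectures 8.1 and 8.2, and left the law and the Loewner evolution of $\eta$ open. Later welding theorems with a bulk point [NQSZ, ASYZ, LSYZ, AY] concern non-simple bubbles, boundary-touching loop ensembles and radial curves. To my knowledge, none identifies this interface for any $\beta\ne\gamma$.

### The result

Fix $W>0$ and $\beta<Q$, and set
$$U=2+\gamma(\gamma-\beta)>\frac\kappa2,\qquad \beta'=\beta-\frac{2W}\gamma,\qquad \alpha_*=\frac{\beta+\gamma}2 .$$

A *state* is a pair $\sigma=(x,v)$ of reals with $v\le x$. Let $\theta_1$ and $\theta_2$ be $2\pi$ times the harmonic measures from $i$ of $[x,\infty)$ and $[v,x]$, and put $R=\theta_1+\theta_2$.

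Let $P_\sigma$ be chordal SLE$_\kappa$ from $x$ to $\infty$ with two force points:

- one of weight $W-2$ at $v$ (at $x^-$ if $v=x$);
- one of weight $U-2$ at the interior point $i$.

Let $E$ be the event that the chordal Loewner chain exists for all time and is generated by a simple curve which tends to $\infty$, avoids $(x,\infty)$, and has $i$ on its right. We show below that $p(\sigma):=P_\sigma(E)>0$. Put $K_\sigma=P_\sigma(\,\cdot\mid E)$.

A *bubble* is a Jordan curve $\eta$ in $\overline{\mathbb H}\cup\{\infty\}$, rooted at $\infty$ and containing no real interval, whose inside $D_\eta\subset\mathbb H$ contains $i$. We orient it with $D_\eta$ on its right. For a curve in $E$, $D_\eta$ likewise denotes the domain on its right. Let $\psi_\eta:\mathbb H\to D_\eta$ be the conformal map fixing $i$ and $\infty$, and put $\mathrm{CR}(\eta)=|\psi_\eta'(i)|\le1$.

Let $G_t$ map the component of $\mathbb H\setminus\eta[0,t]$ containing $i$ onto $\mathbb H$, fixing $i$ and sending the terminal prime end of $\eta$ to $\infty$. We parametrize by $|G_t'(i)|=e^t$, so the lifetime is $T=-\log\mathrm{CR}$. The state $X_t$ consists of the image of the tip and the image of the left side of the last boundary point visited. For a curve started from $\sigma$, the second coordinate is the force point started at $v$. Let $\tau_r$ be the time at which $R=r$.

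**Theorem 1.** Let $\gamma\in(0,2)$, $W>0$ and $\beta<Q$.

**(a) The bubble.** There is a unique probability measure $m=m^{U,W}$ on bubbles with the following property.

> (M) For every stopping time $0<\tau<T$, the conditional law of $G_\tau(\eta[\tau,T])$ given $\eta[0,\tau]$ is $K_{X_\tau}$.

Let $P_0^*$ be radial SLE$_\kappa(W-2;U+W-2)$ from $\infty$ to $i$, with force points immediately to the left and right of its starting point. The right force point plays the role of the terminal prime end. For each $r\in(0,2\pi)$, the law of $\eta[0,\tau_r]$ under $m$ has density proportional to $Z_{\tau_r}\,p(X_{\tau_r})$ with respect to $P_0^*$, where
$$Z_t=\Big(e^{(\kappa+2W-4)t/8}\,\sin\tfrac{\theta_1}2\,\big(\sin\tfrac R2\big)^{(W-2)/2}\Big)^{-N},\qquad N=\frac{2U+2W-\kappa}{\kappa}.$$

**(b) Welding.** There is $C=C(\gamma,\beta,W)$ such that, for every $\alpha\in\mathbb R$, the law of $(\phi,\eta)$ under $\mathbb W_0$ is
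$$C\,\mathrm{LF}^{\alpha,\beta'}(d\phi)\times \mathrm{CR}(\eta)^{2\Delta_\alpha-2\Delta_{\alpha_*}}\,m(d\eta).$$

**(c) Conformal radius.** Let $\Gamma_b$ be the double gamma function and set
$$\Psi(\alpha)=\frac{\Gamma_b(\alpha-\frac\beta2)\,\Gamma_b(2Q-\alpha-\frac\beta2)}{\Gamma_b(\alpha-\frac{\beta'}2)\,\Gamma_b(2Q-\alpha-\frac{\beta'}2)},\qquad \lambda_0=\frac\kappa8-\frac{U+2}4<0 .$$
For $\lambda>\lambda_0$ we have $m[\mathrm{CR}^\lambda]=\Psi(\alpha)/\Psi(\alpha_*)$, where $\alpha\in\mathbb C$ is either solution of $2\Delta_\alpha-2\Delta_{\alpha_*}=\lambda$. For $\lambda\le\lambda_0$ the moment is infinite.

When $\beta=\gamma$, the interior force point has weight zero. Zhan's bubble conditioned to surround $i$ then satisfies (M), by [Zh, Theorem 3.16], so (b) reduces to Wu's theorems. For $\alpha=\gamma$ and $\beta<\gamma$, part (b) gives the welding identity of Wu's Conjecture 8.1, with the interface identified.

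The proof borrows several ideas. Changing an insertion by reweighting comes from [AHS2, ARS]. Closing a short unwelded arc comes from [ARS, Wu]. The three-piece decomposition in Section 5 is Wu's, and constructing a bubble by weighting another SLE is Zhan's idea. The main new steps are Proposition 5, which produces the interior force point, and the total variation argument of Section 7, which needs no finiteness of the welded measure at fixed boundary length.

## 2. Tools

We write $\mu_\phi$ and $\nu_\phi$ for quantum area and length. Fields are transported by the LQG coordinate change.

**Liouville fields** [AHS2, Section 2; ARS]. Marking a point by $\nu_\phi(dx)$, or by $\mu_\phi(dz)$, is the same as adding an insertion $(\gamma,x)$, or $(\gamma,z)$, at a Lebesgue-distributed location. Liouville fields are Möbius covariant. In particular, for an affine map $f$ with dilation factor $a$,
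$$f_*\mathrm{LF}^{(\beta,\infty),(\beta_j,x_j),(\alpha_k,z_k)}=a^{\sum\Delta_{\beta_j}+2\sum\Delta_{\alpha_k}-\Delta_\beta}\,\mathrm{LF}^{(\beta,\infty),(\beta_j,f(x_j)),(\alpha_k,f(z_k))}.\tag{1}$$

**Disks** [AHS1]. Welding $\mathcal M(W_1)$ to $\mathcal M(W_2)$ and forgetting the interface gives $C\mathcal M(W_1+W_2)$. For $W<\kappa/2$, $\mathcal M(W)$ is a Poissonian chain of beads of weight $\kappa-W$. By the Palm formula, marking a bead by counting measure gives the concatenation of
$$C\,\mathcal M(W)\times\mathcal M(\kappa-W)\times\mathcal M(W).\tag{2}$$

**Triangles** [ASY, Theorem 1.2]. Let $W_1,W_2,W_3>\kappa/2$ and $\beta_j=\gamma+(2-W_j)/\gamma$. Weld $\mathcal M(W)$ to the negative half-line of $\mathrm{LF}^{(\beta_1,\infty),(\beta_2,0),(\beta_3,1)}$. The result has law
$$C\,\mathrm{LF}^{(\beta_1-W/\gamma,\infty),(\beta_2-W/\gamma,0),(\beta_3,1)}\times f_\eta'(1)^{a}\,\mathrm{SLE}_\kappa(W-2;W_2-2,W_1-W_2)(d\eta).\tag{3}$$
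Here the force points are $0^-,0^+,1$. The map $f_\eta$ sends the right component onto $\mathbb H$ and fixes $0,1,\infty$. The exponent is
$$a=\frac{(W_3+W_2-W_1-2)(W_3+W_1+2-W_2-\kappa)}{4\kappa}.$$

**Uniqueness of welding** [She, JS]. Arcs of SLE$_\kappa$ with $\kappa<4$ are locally conformally removable. So are the finite nested unions of conformal images of such arcs that occur below: remove the innermost one first. All our weldings, including partial ones, are therefore determined by their pieces. The field is recovered from its restriction to the complement of the interface, because the interface has zero area and, given it, the field is a free field plus a function.

We use the abbreviations
$$\rho=U-2,\qquad h=1-\Delta_\beta=\frac{\rho(\rho+4-\kappa)}{4\kappa},\qquad q=\frac{\rho^2}{8\kappa}.$$
Direct calculation gives
$$h-q=2-2\Delta_{\alpha_*},\qquad \Delta_{\gamma-W/\gamma}-\Delta_{\beta-W/\gamma}=h+\frac{\rho W}{2\kappa}.\tag{4}$$

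**Lemma 2.** Let $\mathrm{LF}_\omega^\alpha$ have insertion $(\alpha,i)$ and boundary insertions specified by a parameter $\omega$. Suppose that cutting $\mathrm{LF}^\gamma_\omega(d\phi)\,n(d\omega,d\eta)$ along $\eta$ gives a $\sigma$-finite measure $\mathrm{LF}^{\gamma,\beta}(dY)\,k(\nu_Y,d\mathcal D)$, where $Y=\phi\circ\psi_\eta+Q\log|\psi_\eta'|$. Then the same holds with the bulk insertion $\gamma$ replaced by $\alpha$, and $n$ replaced by $\mathrm{CR}^{2\Delta_\alpha-2}n$.

*Proof.* Let $O\Subset\mathbb H$ be a smooth Jordan domain with conformal radius $\varrho$ at $i$. Let $\phi_O$ be the average of $\phi$ against harmonic measure on $\partial O$ from $i$. By Girsanov's theorem, weighting by $\varrho^{(\alpha^2-\gamma^2)/2}e^{(\alpha-\gamma)\phi_O}$ turns the law of the field outside $O$ into the law with insertion $(\alpha,i)$.

Take $B=B(i,\varepsilon)$ and $O=\psi_\eta(B)$. Then $\varrho=\varepsilon\,\mathrm{CR}$ and $Y_B=\phi_O+Q\log\mathrm{CR}$, so
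$$\varepsilon^{(\alpha^2-\gamma^2)/2}e^{(\alpha-\gamma)Y_B}=\mathrm{CR}^{2\Delta_\alpha-2}\,\varrho^{(\alpha^2-\gamma^2)/2}e^{(\alpha-\gamma)\phi_O}.$$
Weighting both descriptions by this quantity proves the claim for $(Y|_{\mathbb H\setminus\overline B},\mathcal D)$. These laws are $\sigma$-finite, and as $\varepsilon\downarrow0$ the variables generate everything. ∎

## 3. The Loewner evolution

### Moving a force point into the interior

Fix $v\le x$. For $w\in\mathbb H\cup(x,\infty)$, let $P^w$ be chordal SLE$_\kappa$ from $x$ to $\infty$ with weights $W-2$ at $v$ and $\rho$ at $w$. Define $E^z$ like $E$, with $z$ in place of $i$.

For real $y>x$, the curve under $P^y$ is almost surely simple, tends to $\infty$ and avoids $(x,\infty)$. This holds because $W-2>-2$ and $\rho>\kappa/2-2$ [MS]. Let $F$ be any conformal map of its right component onto $\mathbb H$ with $F(x)=0$ and $F(\infty)=\infty$.

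**Lemma 3.** Put $M_0^w=|w-x|^{\rho/\kappa}|w-v|^{\rho(W-2)/(2\kappa)}$. For $z\in\mathbb H$ and $y>x$,
$$M_0^z\,1_{E^z}P^z=M_0^y\,\frac{|F'(z)|^{h-q}(\operatorname{Im}F(z))^q}{F'(y)^h}\,1_{E^z}P^y .$$

*Proof.* In this proof we use chordal time. Let $g_t$, $\xi_t$ and $V_t$ be the Loewner maps, the driving function and the left force point. Put $J_t^w=|g_t(w)-\xi_t|^{\rho/\kappa}|g_t(w)-V_t|^{\rho(W-2)/(2\kappa)}$. By [SW], $P^z$ and $P^y$ are obtained from SLE$_\kappa(W-2)$ by weighting with the local martingales
$$M^z_t=|g_t'(z)|^{h-q}(\operatorname{Im}g_t(z))^qJ^z_t,\qquad M^y_t=g_t'(y)^hJ^y_t .$$
Localize at the first time when $t\ge n$, $|\xi_t|\ge n$, $\operatorname{Im}g_t(z)\le1/n$ or $g_t(y)-\xi_t\le1/n$. On $E^z$ these times tend to infinity.

Fix a curve in $E^z$ and let
$$F_t=\frac{g_t-g_t(x^+)}{g_t(y)-g_t(x^+)}.$$
Reflect across $(x,\infty)$ and apply Carathéodory's kernel theorem. This shows that $F_t\to F/F(y)$, with derivatives, near $z$ and $y$.

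Seen from $z$, the harmonic measure of $(x,\infty)$ together with the right side of $\eta[0,t]$ tends to $1$. Hence $F_t(\eta(t))\to-\infty$. Since $V_t\le\xi_t$, it follows that $J_t^z/J_t^y\to1$. Therefore
$$M_t^z/M_t^y\longrightarrow |F'(z)|^{h-q}(\operatorname{Im}F(z))^qF'(y)^{-h}\in(0,\infty)$$
everywhere on $E^z$. In the Lebesgue decomposition of $P^z$ with respect to $P^y$, the singular part is carried by the event that the likelihood ratios are unbounded. The absolutely continuous part has their limit as its density. The lemma follows. ∎

### Radial coordinates

Until $i$ is separated from $\infty$, $P_\sigma$ is radial SLE$_\kappa$ with weights $\rho_1=\kappa-2-U-W$ at $\infty$ and $\rho_2=W-2$ at $v$ [SW]. With $k_j=\cot(\theta_j/2)$,
$$d\theta_1=\Big[\big(1+\tfrac{\rho_1}2\big)k_1-\tfrac{\rho_2}2k_2\Big]dt-\sqrt\kappa\,dB,\qquad dR=(k_1+k_2)\,dt .\tag{5}$$
Since $k_1+k_2\ge2\cot(R/4)$, the time spent with $R\le r$ has a deterministic bound that tends to $0$ with $r$.

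In the time $s=\log R$, the variable $u=(\theta_1-\theta_2)/R$ solves
$$du=\mathsf b\,ds+\sqrt{\mathsf a}\,d\widetilde B,\qquad \mathsf b=\frac{(1+\rho_1)k_1-(1+\rho_2)k_2}{k_1+k_2}-u,\qquad \mathsf a=\frac{4\kappa}{R(k_1+k_2)} .\tag{6}$$
Both coefficients extend smoothly to $(u,R)\in[-1,1]\times[0,2\pi)$, and $\mathsf a>0$ for $|u|<1$.

By Lemma 3 and Fatou's lemma, $z\mapsto P^z(E^z)$ is lower semicontinuous. By affine invariance, $p$ is lower semicontinuous on $\{v<x\}$. Also $P^z(E^z)>0$ for $z$ near $y$, so $\{p>0\}$ contains open sets with $R$ arbitrarily close to $2\pi$. The diffusion (6) reaches such a set with positive probability from any state. Thus $p>0$ everywhere, and $p$ is locally bounded below on $\{|u|<1\}$.

Let $P^*_\sigma$ be the radial process with $\rho_1$ replaced by $\rho_1^*=U+W-2>\kappa/2-2$. Under this law $\theta_1$ does not hit $0$. Using $\cot(R/2)(k_1+k_2)=k_1k_2-1$, Itô's formula under $P^*_\sigma$ gives
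$$d\log Z=\tfrac{N\sqrt\kappa}2k_1\,dB-\tfrac{N^2\kappa}8k_1^2\,dt .$$
Since $N\kappa=\rho_1^*-\rho_1$, weighting by $Z$ changes $\rho_1^*$ into $\rho_1$. Write $Z_t\,p(X_t)=e^{-\omega t}H(X_t)$, where $\omega=N(\kappa+2W-4)/8$. Then, up to time $\tau_r$,
$$\frac{dK_\sigma}{dP^*_\sigma}=\frac{e^{-\omega\tau_r}H(X_{\tau_r})}{H(\sigma)}\qquad(R(\sigma)<r<2\pi).\tag{7}$$

**Proposition 4.** A probability measure $m$ on bubbles satisfying (M) has the density stated in Theorem 1(a). In particular, there is at most one.

*Proof.* Drive two solutions of (6), with $\rho_1^*$ in place of $\rho_1$, by the same Brownian motion from $R=\varepsilon$. Since $\sqrt{\mathsf a}$ is $\frac12$-Hölder, the Yamada–Watanabe argument gives
$$\mathbb E|u_s-u_s'|\le2\exp\int_{\log\varepsilon}^s\sup_u\partial_u\mathsf b(u,e^{s'})\,ds' .$$
This tends to $0$ as $\varepsilon\to0$, because $\partial_u\mathsf b(u,0)=-(U+2W)/2<0$. So if $\Phi$ is a bounded Lipschitz function of finitely many values $u_{\log r_j}$ with $r_j\le r$, then $P^*_\sigma[\Phi]\to P^*_0[\Phi]$ uniformly as $R(\sigma)\to0$.

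Let $\widetilde m=e^{\omega\tau_r}H(X_{\tau_r})^{-1}m$. For $\Phi\ge0$ and small $\varepsilon$, (M) and (7) give
$$\widetilde m\big[e^{-\omega\tau_\varepsilon}\Phi\big]=m\Big[P^*_{X_{\tau_\varepsilon}}[\Phi]\big/H(X_{\tau_\varepsilon})\Big].$$
Here $\tau_\varepsilon\to0$ uniformly.

First take $\Phi$ to be a function of $u_{\log r}$, compactly supported in $(-1,1)$, with $P_0^*[\Phi]>0$. The left side is finite, so $c_\varepsilon=m[1/H(X_{\tau_\varepsilon})]$ is finite for small $\varepsilon$. Next, $\Phi=1$ shows that $\widetilde m$ is finite and that $c_\varepsilon\to|\widetilde m|$. General $\Phi$ now gives $\widetilde m[\Phi]=|\widetilde m|\,P_0^*[\Phi]$.

The path $u$ determines the capacity parametrization by (5), and then the Loewner chain. This proves the density formula. Letting $r\uparrow2\pi$ gives uniqueness. ∎

## 4. Welding along an arc

Under $\mathbb W_s$ with $s>0$, weld $\mathcal D$ to the arc $(-\infty,x_0]$ of $Y$ that has length $L$. Embed the result in $(\mathbb H,i,\infty)$, and let $x$ be the starting point of the interface. Then $s=\nu_\phi[x,\infty)$.

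**Proposition 5.** Under $\int_0^\infty\mathbb W_s\,ds$, the law of $(x,\phi,\eta)$ is
$$C\,|x-i|^{\rho W/(2\kappa)}dx\;\mathrm{LF}^{(\alpha,i),(\beta-W/\gamma,\infty),(\gamma-W/\gamma,x)}(d\phi)\;\mathrm{CR}^{2\Delta_\alpha-2\Delta_{\alpha_*}}1_E\,P_{(x,x)}(d\eta).$$

*Proof.* The measure $\int\mathbb W_s\,ds$ is obtained by marking $x_0$ according to $\nu_Y$ and attaching a disk of matching length to $(-\infty,x_0]$. By Lemma 2 we may take $\alpha=\gamma$.

Apply (3) with $(W_1,W_2,W_3)=(U,2,2+\kappa)$. Then $\beta_3=0$ and $a=\Delta_\beta$. So the inner field has law $\mathrm{LF}^{(\beta,\infty),(\gamma,0)}$, and the curve has law $f_\eta'(1)^{\Delta_\beta}P^1$, started from $0$.

Choose $\chi\ge0$ with $\int_0^\infty\chi(t)\,dt/t=1$. Mark a point $u$ of the inner surface according to $(\operatorname{Im}u)^h\chi(\operatorname{Im}u)$ times quantum area. We compute the resulting law in two ways.

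*The inner surface.* Apply the affine map sending $u$ to $i$. Let $x_0$ be the image of $0$ and let $t=\operatorname{Im}u$. Then $d^2u=t\,dt\,dx_0$, and (1) contributes $t^{\Delta_\beta-3}$. The law is therefore
$$\chi(t)\frac{dt}t\;\mathrm{LF}^{(\gamma,i),(\beta,\infty),(\gamma,x_0)}\,dx_0 .$$
Forgetting $t$ leaves exactly $\int\mathbb W_s\,ds$.

*The welded surface.* The point $z=f_\eta^{-1}(u)$ contributes an insertion $(\gamma,z)$ and the measure $d^2z$. Apply the affine map sending $z$ to $i$, and let $x,y$ be the images of $0,1$. Then $d^2z=(y-x)^{-3}dx\,dy$. By (1) and (4), the field contributes the factor $(y-x)^{2+h+\rho W/(2\kappa)}$.

In the new embedding normalize $F$ by $\operatorname{Im}F(i)=1$. Then
$$|F'(i)|=\frac1{\mathrm{CR}},\qquad \operatorname{Im}u=\frac1{F(y)},\qquad f_\eta'(1)=\frac{(y-x)F'(y)}{F(y)} .$$
For each $x$, we obtain the product of the stated Liouville field with the curve measure
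$$\int_x^\infty \chi\Big(\frac1{F(y)}\Big)\frac{F'(y)}{F(y)}\;\Big[(y-x)^{\rho W/(2\kappa)}F'(y)^{-h}\,1_EP^y(d\eta)\Big]\,dy .$$
By Lemma 3, the bracket equals $|x-i|^{\rho W/(2\kappa)}\,\mathrm{CR}^{h-q}\,1_EP_{(x,x)}(d\eta)$, which does not depend on $y$. The remaining integral equals $1$, since $F$ maps $(x,\infty)$ onto $(0,\infty)$. Finally, $h-q=2\Delta_\gamma-2\Delta_{\alpha_*}$ by (4). ∎

## 5. The field after welding the whole boundary

**Proposition 6.** There is a measure $n^{\beta,W}$ on bubbles such that, for every $\alpha$, the law of $(\phi,\eta)$ under $\mathbb W_0$ is $\mathrm{LF}^{\alpha,\beta'}\times n_\alpha^{\beta,W}$, where $n_\alpha^{\beta,W}=\mathrm{CR}^{2\Delta_\alpha-2}n^{\beta,W}$.

We follow the strategy of [Wu, Section 4]. The factor $(\operatorname{Im}u)^h$ in (8) below is missing from Lemma 4.10 there, so we give a full proof.

*Proof.* First let $W<\kappa/2$. By Lemma 2 we may take $\alpha=\gamma$.

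Mark a bead of $\mathcal D$ by counting measure. By (2), this amounts to marking two boundary points $x<y$ of $Y$ by $\nu_Y\times\nu_Y$, and welding disks of weights $W,\kappa-W,W$ to the three arcs.

Send $(x,y)$ to $(0,1)$ by an affine map, and let $u$ be the image of $i$. We have $dx\,dy=(\operatorname{Im}u)^{-3}d^2u$, and (1) contributes $(\operatorname{Im}u)^{4-\Delta_\beta}$. The inner surface thus has law
$$(\operatorname{Im}u)^h\,\mu_Y(du)\;\mathrm{LF}^{(\beta,\infty),(\gamma,0),(\gamma,1)}(dY).\tag{8}$$

Omit $u$ for the moment and apply (3) to the three arcs in turn. The insertion at $\infty$ becomes $\beta'$. Those at $0$ and $1$ become $\gamma-W/\gamma-(\kappa-W)/\gamma=0$. At each step the earlier curves are moved by a map depending only on the new curve. We therefore obtain the product of $\mathrm{LF}^{(\beta',\infty)}$ with a measure on Jordan curves.

Now restore $u$. This marks a point $z$ inside the loop according to $\mu_\phi$, with a weight depending only on $z$ and the loop. Send $z$ to $i$ by an affine map. By (1), the result is the product of $\mathrm{LF}^{\gamma,\beta'}$ with a measure on bubbles with a marked bead.

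Restrict to the event that the marked bead is the one whose real boundary interval has the largest harmonic measure from $i$, with ties broken to the left. This event does not involve $\phi$, and it selects exactly one bead. It therefore undoes the marking, which proves the claim for $W<\kappa/2$.

For general $W$, realize $\mathcal M(W_1+W_2)$ as the welding of $\mathcal M(W_1)$ and $\mathcal M(W_2)$, and attach the two layers in turn. If the claim holds for $W_1$ and $W_2$ and all $\beta<Q$, then it holds for $W_1+W_2$, with
$$n_\alpha^{\beta,W_1+W_2}=C\cdot\Big(\text{law of }\psi_{\eta_2}(\eta_1)\text{ under }n_\alpha^{\beta,W_1}(d\eta_1)\,n_\alpha^{\beta-2W_1/\gamma,\,W_2}(d\eta_2)\Big).\tag{9}$$
The constant does not depend on $\alpha$. Induction finishes the proof. ∎

## 6. The total mass

Put $w=W/\gamma$. We use the shift equations
$$\Gamma_b(z)=(2\pi)^{-1/2}\,\Gamma(cz)\,c^{1/2-cz}\,\Gamma_b(z+c),\qquad c\in\{b,1/b\},$$
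the function $S_b(z)=\Gamma_b(z)/\Gamma_b(Q-z)$, and three known formulas.

First, let $\beta<Q$ and $\alpha+\beta/2>Q$. The bulk-boundary formula of Remy and Zhu [RZ] gives
$$|\mathrm{LF}^{\alpha,\beta}(\ell)|=A(\alpha)B(\beta)\,\Gamma_b(\alpha-\tfrac\beta2)\,\Gamma_b(\alpha+\tfrac\beta2-b)\;\ell^{(\alpha+\beta/2-Q)/b-1}\tag{10}$$
for positive functions $A$ and $B$. To obtain this form, combine their factors $\Gamma(b(\alpha+\frac\beta2-b))$ and $\Gamma_b(\alpha+\frac\beta2)$ by the shift equation. Their exponential prefactor splits into a function of $\alpha$ times a function of $\beta$.

Second, let $w<b$ and $a=(Q-b+w)/2$. Then [AHS2, Proposition 3.6], with the reflection coefficient of [RZ], reads
$$\mathcal M(W)\big[\exp(-e^{\pi\gamma x}L-L')\big]=C\,e^{-\pi(b-w)x}\,S_b(a+ix)\,S_b(a-ix),\qquad x\in\mathbb R.\tag{11}$$

Third, the hyperbolic beta integral [FKV, PT] states that for $0<a<Q/2$ and $|y|<Q/2-a$,
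$$\int_{\mathbb R}e^{2\pi xy}S_b(a+ix)S_b(a-ix)\,dx=S_b(2a)\,S_b(\tfrac Q2-a+y)\,S_b(\tfrac Q2-a-y).\tag{12}$$

**Proposition 7.** The measure $n_{\alpha_*}^{\beta,W}$ is finite, and its normalization $m$ satisfies parts (b) and (c) of Theorem 1.

*Proof.* Constants in this proof do not depend on $\alpha$. Suppose first that $w<b$, that is, $W<\kappa/2$. Take $\alpha$ with $t:=Q+b-\alpha-\beta/2\in(0,b-w)$, and set $t'=b-w-t$.

Integrating (11) against $e^{2\pi xt}dx$ and using (12) gives
$$\Gamma(t/b)\,\mathcal M(W)\big[L^{-t/b}e^{-L'}\big]=C\,S_b(t)\,S_b(t').$$
Computing $\mathbb W_0[e^{-L'}]$ both from Proposition 6 and from the definition gives
$$|n_\alpha^{\beta,W}|\;|\mathrm{LF}^{\alpha,\beta'}(1)|\;\Gamma(t'/b)=|\mathrm{LF}^{\alpha,\beta}(1)|\;\mathcal M(W)\big[L^{-t/b}e^{-L'}\big].$$
Since $t+t'$ is constant, the shift equation yields
$$\frac{S_b(t)S_b(t')}{\Gamma(t/b)\Gamma(t'/b)}=C\,\frac{\Gamma_b(2Q-\alpha-\frac\beta2)\,\Gamma_b(\alpha+\frac{\beta'}2-b)}{\Gamma_b(\alpha+\frac\beta2-b)\,\Gamma_b(2Q-\alpha-\frac{\beta'}2)} .$$
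Together with (10), these identities give $|n_\alpha^{\beta,W}|=C\Psi(\alpha)$ on an open interval of $\alpha$.

Since $\Psi(\alpha)=\Psi(2Q-\alpha)$, $\Psi$ is a meromorphic function of $\lambda=2\Delta_\alpha-2\Delta_{\alpha_*}$. The function $\Gamma_b$ has no zeros, and its poles are the points $-jb-k/b$ with integers $j,k\ge0$. So the poles of $\Psi$ in $\lambda$ are real. The largest is at $\alpha=\beta/2$, where $\lambda=\lambda_0$.

Now $\lambda\mapsto n^{\beta,W}_{\alpha_*}[\mathrm{CR}^\lambda]$ is the Laplace transform of a positive measure on $[0,\infty)$, and it agrees with $C\Psi$ on an interval to the right of $\lambda_0$. By Landau's theorem its abscissa of convergence is a singularity. Hence it equals $C\Psi$ for $\lambda>\lambda_0$ and is infinite otherwise.

For general $W$, apply (9). The masses multiply and the functions $\Psi$ telescope. The innermost layer has the smallest domain of finiteness, which is $\lambda>\lambda_0$. Because conformal radii multiply under composition, this also covers those $\lambda$ for which $\alpha$ is not real.

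As $\lambda_0<0$, the measure $n^{\beta,W}_{\alpha_*}$ is finite. Normalizing gives (c), and Proposition 6 gives (b). ∎

## 7. The Markov property

It remains to prove that $m$ satisfies (M). For any bubble, $1-R_t/2\pi$ is the probability that Brownian motion from $i$ reaches $\mathbb R$ before $\eta[0,t]$. Hence $R$ increases continuously and strictly from $0$ to $2\pi$. By the strong Markov property of $K_\sigma$, it suffices to prove (M) at $\tau=\tau_r$ for each $r\in(0,2\pi)$.

Since $m$ does not depend on $\alpha$, we may choose $\alpha=Q-\beta/2$. Put $\lambda=2\Delta_\alpha-2\Delta_{\alpha_*}$.

**Lemma 8.** Let $B'$ be a closed half-disk centered on $\mathbb R$. The law of $Y|_{\mathbb H\setminus B'}$ under $\mathrm{LF}^{\alpha,\beta}(\ell)$ has mass $C/\ell$ and is continuous in $\ell$ in total variation.

*Proof.* For this $\alpha$, $\mathrm{LF}^{\alpha,\beta}(\ell)$ is $C/\ell$ times the law of $\mathfrak h+\frac2\gamma\log(\ell/\nu_{\mathfrak h}(\mathbb R))$, where $\mathfrak h$ is a free field plus a deterministic function.

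Take a smooth $f\ge0$ supported in $B'$ that does not vanish identically on $\mathbb R$. Modulo constants, write $\mathfrak h=\mathfrak h^\perp+\xi f$, with $\xi$ Gaussian and independent of $\mathfrak h^\perp$. Outside $B'$,
$$Y=\mathfrak h^\perp+\tfrac2\gamma\log\ell-\tfrac2\gamma\log\int e^{\gamma\xi f/2}\,d\nu_{\mathfrak h^\perp}.$$
Given $\mathfrak h^\perp$, the last term is a smooth function of $\xi$ with nonvanishing derivative, so it has a density. Translation is continuous in $L^1$, which proves the lemma. ∎

We compare $\mathbb W_0$ with $\mathbb W^\delta=\delta^{-1}\int_0^\delta\mathbb W_s\,ds$, the latter restricted to $\{R_0<r\}$. Under either measure define:

- $\sigma=X_\tau$ and $\hat\eta=G_\tau(\eta[\tau,T])$;
- $\hat\phi$, the image of $\phi$ under $G_\tau$;
- $\mathcal B$, the chain of beads of $\mathcal D$ completed by time $\tau$, which is empty if $W\ge\kappa/2$.

Then $S=(\sigma,\hat\phi,\mathcal B)$ is a function of $(\phi,\eta[0,\tau])$.

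Let $B_n$ be the closed half-disk of radius $1/n$ centered at $\hat\eta(0)+2$. Put
$$S_n=(\sigma,\hat\phi|_{\mathbb H\setminus B_n},\mathcal B),\qquad A_n=\{\hat\eta\cap B_n=\emptyset\}.$$
The events $A_n$ increase to an event of full measure, under both welding measures and under $K_\sigma$. On $A_n$ the half-disk lies to the right of $\hat\eta$, so $(S_n,\hat\eta)$ determines $\mathcal D$.

Say that a measure *factorizes* if, for each $n$, the law of $(S_n,\hat\eta)$ on $A_n$ has the form
$$\Lambda_n(dS_n)\,1_{A_n}\,\mathrm{CR}(\hat\eta)^\lambda\,K_\sigma(d\hat\eta).\tag{13}$$

**Step 1: $\mathbb W^\delta$ factorizes.** In Proposition 5, the conditions $\nu_\phi[x,\infty)<\delta$ and $R_0<r$ involve only $(x,\phi)$. Also $\mathrm{CR}(\eta)=e^{-\tau}\mathrm{CR}(\hat\eta)$. The strong Markov property of $P_{(x,x)}$ gives (13).

**Step 2: local convergence in total variation.** Fix $n$. Let $B'$ be a half-disk with rational center and radius. Let $\mathcal A$ be a set of disks of finite $\mathcal M(W)$-measure on which $L$ is bounded away from $0$. Countably many events of the form
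$$\Omega=A_n\cap\{\psi_{\hat\eta}(B')\subset B_n\}\cap\{\mathcal D\in\mathcal A\}$$
cover $A_n$, and each is determined by $(S_n,\hat\eta)$.

We claim that $1_\Omega$, and $(S_n,\hat\eta)$ on $\Omega$, are functions of $(Y|_{\mathbb H\setminus B'},\mathcal D)$, and that the functions are the same for $\mathbb W_0$ and $\mathbb W^\delta$.

For each $y$ to the left of $B'$ with $\nu_Y(-\infty,y]<L$, weld $(-\infty,y]$ to the final segment of the right side of $\mathcal D$. The conformal structure of this partial welding depends only on $\nu_Y|_{(-\infty,y]}$ and $\mathcal D$. Its component containing $i$ is the slit domain at the time when $\eta$ visits the point corresponding to $y$, decorated by the rest of $\eta$.

By strict monotonicity of $R$, at most one $y$ gives $R=r$. The event $\Omega$ holds exactly when such a $y$ exists, $\mathcal D\in\mathcal A$, and the resulting $\hat\eta$ satisfies the two geometric conditions. In that case $\hat\phi$ outside $B_n$ is read off from $\mathcal D$ and from $Y$ outside $B'$. This proves the claim.

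By Lemma 8 and dominated convergence over $\mathcal D\in\mathcal A$, the laws of $(S_n,\hat\eta)$ on $\Omega$ under $\mathbb W^\delta$ are finite, and they converge in total variation to the law under $\mathbb W_0$ as $\delta\to0$.

**Step 3: $\mathbb W_0$ factorizes.** Fix $n$ and take $\delta=1/j$. Choose a probability measure $\Lambda$ dominating the countably many measures $\Lambda_n$ from Step 1. With respect to (13) built from $\Lambda$, the law under $\mathbb W^{1/j}$ has a density $f_j(S_n)$.

By Step 2, these densities converge in $L^1$ on each $\Omega$ to the density of the law under $\mathbb W_0$. A diagonal subsequence converges almost everywhere. The limit is therefore a function of $S_n$ alone.

**Step 4: removing the half-disk.** Let $M$ be the law of $(S,\hat\eta)$ under $\mathrm{CR}(\hat\eta)^{-\lambda}\mathbb W_0$. Let $M'$ be obtained from $M$ by resampling $\hat\eta$ from $K_\sigma$. If $\Phi\ge0$ is a function of $(S_k,\hat\eta)$ and $n\ge k$, Step 3 gives
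$$M\big[\Phi\,1_{A_n}K_\sigma(A_n)\big]=M\Big[1_{A_n}\int_{A_n}\Phi(S_k,e)\,K_\sigma(de)\Big].$$
Letting $n\to\infty$, monotone convergence gives $M[\Phi]=M'[\Phi]$.

The $\sigma$-algebras generated by $(S_k,\hat\eta)$ increase and together generate $(S,\hat\eta)$. By Step 2, $M|_{A_k}$ is $\sigma$-finite on the $k$-th of them. Hence $M=M'$.

Finally, under $\mathbb W_0$ the variable $S$ determines $(\phi,\eta[0,\tau])$: weld the two sides of the slit back together. Choose $g>0$ with $\mathrm{LF}^{\alpha,\beta'}[g]=1$, and weight $M$ by $g(\phi)e^{\lambda\tau}$, which is a function of $S$. By Proposition 7, $(\phi,\eta)$ then has law $C\,(g\,\mathrm{LF}^{\alpha,\beta'})\times m$. Since $M=M'$, the conditional law of $\hat\eta$ given $(\phi,\eta[0,\tau])$ is $K_\sigma$.

This proves (M). Together with Propositions 4 and 7, it completes the proof of Theorem 1. ∎

**A consistency check.** For $W=2$, the equation (5) for $\theta_1$ is autonomous. Its Dirichlet eigenvalues on $(0,2\pi)$ are $\frac\kappa8(j+1)(j+N)$ for $j\ge0$. In this case $\Psi(\alpha)$ is proportional to
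$$\Gamma\big(\tfrac1b(\alpha-\tfrac\beta2)\big)\,\Gamma\big(\tfrac1b(2Q-\alpha-\tfrac\beta2)\big),$$
whose poles in $-\lambda$ are exactly these numbers.

## 8. Consequences

For $\alpha\in(\beta/2,\,2Q-\beta/2)$, let $m_\alpha^{U,W}$ be the normalization of $\mathrm{CR}^{2\Delta_\alpha-2\Delta_{\alpha_*}}m^{U,W}$. This measure is finite by Theorem 1(c). Part (ii) below answers the question on marginal laws in [Wu, Section 8.2].

**Corollary 9.**

(i) The measure $m^{U,W}$ is invariant under time reversal composed with $z\mapsto-\bar z$.

(ii) Weld disks of weights $W_1,\dots,W_n$ successively around $\mathrm{LF}^{\alpha,\beta}$. Let $\eta_1,\dots,\eta_n$ be the interfaces, innermost first, and put $U_j=U+2(W_1+\dots+W_{j-1})$. Then the loops are independent of the field, and $\eta_j$ has law $m_\alpha^{U_j,\,W_j+\dots+W_n}$. With $\psi_{\eta_{n+1}}=\mathrm{id}$, the loops $\psi_{\eta_{j+1}}^{-1}(\eta_j)$ are independent with laws $m_\alpha^{U_j,W_j}$.

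*Proof.* For (i), $\mathrm{LF}^{\alpha,\beta}$ is invariant under $z\mapsto-\bar z$, and $\mathcal M(W)$ is invariant under the reflection exchanging its marked points. Apply Theorem 1(b).

For (ii), apply Theorem 1(b) one layer at a time, as in (9). To obtain the marginal law of $\eta_j$, first weld layers $j,\dots,n$ into a single disk. ∎

Wu defines $\mathrm{QD}_{0,1}(\gamma,\beta)$ as the law of the surface $(\mathbb H,Y,\infty)$ under $\mu_Y(\mathbb H)^{-1}\mathrm{LF}^{\gamma,\beta}$. His Conjecture 8.2 asserts, for $\beta<\gamma$, that its welding with $\mathcal M(W)$, embedded by Haar measure on the Möbius group, is a Liouville field times a $\sigma$-finite bubble measure. The next result shows that the bulk point cannot be removed in this way.

**Proposition 10.** Let $\beta<Q$ with $\beta\ne\gamma$, and let $W>0$. There is no $\sigma$-finite measure $n$ on rooted loops such that this uniform embedding has law $\mathrm{LF}^{(\beta',x)}(d\phi)\,n(dx,d\eta)$.

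*Proof.* Mark a point $z$ of $\mathrm{QD}_{0,1}(\gamma,\beta)$ by quantum area. Send $z$ to $i$ by an affine map, and let $u$ be the image of the original bulk point. Then $d^2z=(\operatorname{Im}u)^{-3}d^2u$, and (1) contributes $(\operatorname{Im}u)^{4-\Delta_\beta}$. Forgetting $u$, the marked surface has law
$$\Xi(Y)\,\mathrm{LF}^{\gamma,\beta}(dY),\qquad \Xi(Y)=\frac{\int(\operatorname{Im}u)^h\,\mu_Y(du)}{\mu_Y(\mathbb H)} .$$

Suppose $n$ exists. In the uniform embedding, mark a point $z$ inside the loop by quantum area, and apply the Möbius map sending $(z,x)$ to $(i,\infty)$. By covariance, the result is the product of $\mathrm{LF}^{\gamma,\beta'}$ with a $\sigma$-finite measure on $(\eta,z,x)$.

By invariance of Haar measure and Proposition 6, the result is also $\Xi\cdot(\mathrm{LF}^{\gamma,\beta'}\times n^{\beta,W})$ times Haar measure in $(z,x)$. So $\Xi$ is almost everywhere equal to a finite positive function $\Xi_0(\eta)$ of the loop.

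Since $\beta<Q$ and $\beta\neq\gamma$, we have $h\ne0$. For fixed $\eta$, choose a nonzero smooth $f\ge0$ compactly supported in $\psi_\eta(\{u:(\operatorname{Im}u)^h>\Xi_0(\eta)\})$. Adding $f$ to $\phi$ preserves null sets, by the Cameron–Martin theorem. It also strictly increases $\Xi$, which is a contradiction. ∎
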